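\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\gs}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\image}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Value distributions of bent functions\\ with arbitrary output dimension}
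\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"olsch and Polujan bounded the preimage set sizes of perfect nonlinear functions and listed the possible value distributions of bent functions $F\colon\F_2^n\to\F_2^m$ with $m\le 4$. We determine these value distributions for all $n$ and $m$. Up to a fixed shift and scaling, they are exactly the Walsh spectra of the Boolean functions in $m$ variables that vanish at the origin. For odd $p$, we obtain the complete classification for bent functions $\F_p^n\to\F_p^m$ whenever $n\ge 3m$, with no regularity assumption, and for all $n$ and $m$ if the components are regular. For odd $n$, the general bound on preimage set sizes improves by the factor $\sqrt p/(p-1)$, and we show that this is optimal for $n\ge 3m$. Finally, every Boolean bent function with $m\le3$ can be given every possible value distribution by adding an affine mapping, whereas for each $m\ge4$ there is a bent function for which this fails.\\[1mm]

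\noindent\textbf{Keywords:} Perfect nonlinear function, vectorial bent function, value distribution, Walsh spectrum, almost balanced function.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $G$ and $H$ be nontrivial finite groups, written additively. Throughout, $H$ is abelian. A function $F\colon G\to H$ is \emph{perfect nonlinear} if, for every nonzero $a\in G$, the derivative $D_aF(x)=F(x+a)-F(x)$ is \emph{balanced}, that is, takes all values in $H$ equally often. Perfect nonlinear functions $\F_p^n\to\F_p^m$ are called \emph{bent}, and \emph{planar} if $m=n$. The \emph{preimage function} of $F$ is
\[N_F\colon H\to\Z,\qquad N_F(\beta)=|F^{-1}(\beta)|,\]
and the multiset of its values is the \emph{value distribution} of $F$. This article is concerned with the question of which value distributions occur for bent functions.

\subsection{Preliminaries}
We write $\ip{\cdot}{\cdot}$ for the standard scalar product, $\Tr$ for the absolute trace, and $\zeta=e^{2\pi i/p}$. The \emph{Walsh transform} of $f\colon\F_p^n\to\F_p$ is $W_f(u)=\sum_x\zeta^{f(x)-\ip ux}$. The \emph{components} of $F\colon\F_p^n\to\F_p^m$ are the functions $F_b=\ip bF$ with $b\ne0$, and $F$ is bent if and only if $|W_{F_b}(u)|=p^{n/2}$ for all $b\neq0$ and all $u$. A component is \emph{regular} if $p^{-n/2}W_{F_b}(u)$ is a power of $\zeta$ for all $u$. For bent functions with $p=2$ this is automatic. Two functions $F,F'$ are \emph{equivalent} if $F'=A_1\circ F\circ A_2+A$ with affine permutations $A_1,A_2$ and an affine mapping $A$.

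For odd $p$, let $\eta$ denote the quadratic character of the field at hand, with $\eta(0)=0$, and let $\gs=\sum_{t\in\F_p}\eta(t)\zeta^t$, so that $\gs^2=\pm p$. We put
\[\tau_n=p^{n/2}\quad\text{for even }n,\qquad \tau_n=p^{(n-1)/2}\gs\quad\text{for odd }n\text{ and }p.\]
For odd $p$, the evaluation of quadratic Gauss sums \cite[Chapter 5]{LN} gives
\begin{equation}\label{eq:gauss}
\sum_{z\in\F_{p^d}}\zeta^{\Tr(\gamma z^2)}=\pm\,\eta(\gamma)\tau_d\qquad(\gamma\in\F_{p^d}^*),
\end{equation}
with a sign that depends only on $p$ and $d$.

Let $F\colon G\to H$ be perfect nonlinear, $v=|G|$ and $N=N_F$. Counting the pairs $(x,a)$ with $D_aF(x)=h$ yields the equations of Carlet and Ding~\cite{CD}:
\begin{equation}\label{eq:CD}
\sum_{\beta\in H}N(\beta)=v,\qquad
\sum_{\beta\in H}N(\beta)N(\beta+h)=\frac{v(v-1)}{|H|}+\begin{cases}v&\text{if }h=0,\\0&\text{if }h\ne0.\end{cases}
\end{equation}

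\begin{definition}
A function $N\colon H\to\Z$ is \emph{$v$-admissible} if it satisfies Equations~\eqref{eq:CD}.
\end{definition}

Equivalently, $\sum_\beta N(\beta)=v$ and $\widehat N(\chi)=\sum_\beta N(\beta)\chi(\beta)$ has absolute value $\sqrt v$ for every nontrivial character $\chi$ of $H$. For $H=\F_p^m$ we write $\widehat N(b)=\sum_\beta N(\beta)\zeta^{\ip b\beta}$. Thus $\widehat N_F(b)=W_{F_b}(0)$.

\subsection{Value distributions of bent functions: known and new results}
The case $m=1$ goes back to Dillon~\cite{Dillon74} and Nyberg~\cite{Ny90}. Nyberg~\cite{Ny91} also obtained divisibility conditions for vectorial functions with regular components, and deduced that these satisfy $m\le n/2$. Output groups of order $3$ and $4$ were studied by Li, Li and Ling~\cite{LLL}, and classes of vectorial dual-bent functions in~\cite{CMPi,WF}.

The closest earlier work is that of K\"olsch and Polujan~\cite{KP}, whose results we quote with the numbering of the arXiv version. They proved in \cite[Theorem 2.4]{KP} that every perfect nonlinear function satisfies
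\begin{equation}\label{eq:KP}
\left|N_F(\beta)-\frac{|G|}{|H|}\right|\le\sqrt{|G|}-\frac{\sqrt{|G|}}{|H|}.
\end{equation}
They call $F$ \emph{almost balanced of type $(+)$} or \emph{of type $(-)$} if some preimage set has the largest or the smallest size allowed by~\eqref{eq:KP}, respectively, and they construct both types for even $n$ and $m\le n/2$. For $p=2$ and $m=2,3,4$, they show that there are at most $2$, $4$ and $14$ value distributions \cite[Theorems 5.3, 5.5, 5.7]{KP}. For $m=3,4$, the occurrence of all of them was checked by computer for $n=2m$ and conjectured in general \cite[Remarks 5.6, 5.9]{KP}. They also ask whether both types can be reached from every Boolean bent function by adding linear mappings \cite[Section 7, Problem 5]{KP}. Their sequel~\cite{KP2} extends the bounds to wider classes of functions. We are not aware of a classification for any $m\ge5$.

The bound~\eqref{eq:KP} comes from the case $h=0$ of Equations~\eqref{eq:CD}. Our main result says that the full system is sufficient as well as necessary.

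\begin{theorem}\label{thm:main}
Let $p$ be a prime and $n,m\ge1$. Assume that $p=2$ or that $n\ge3m$. Then a function $N\colon\F_p^m\to\Z$ is the preimage function of a bent function $\F_p^n\to\F_p^m$ if and only if it is $p^n$-admissible.

In particular, for even $n$ and $m\le n/2$, the preimage functions of the bent functions $\F_2^n\to\F_2^m$ are exactly the functions
\begin{equation}\label{eq:boolean}
N(\beta)=2^{n-m}+2^{n/2-m}\bigl(W_g(\beta)-1\bigr),
\end{equation}
where $g\colon\F_2^m\to\F_2$ is an arbitrary function with $g(0)=0$.
\end{theorem}

This settles the Boolean case completely. For odd $p$ and $n<3m$, we settle the case of regular components, but the general case remains open.

In Section~\ref{sec:bounds}, we solve Equations~\eqref{eq:CD} and sharpen~\eqref{eq:KP} for odd $n$ (Theorem~\ref{thm:odd}), with an application to the image sets of planar functions. Section~\ref{sec:construction} contains the construction that proves Theorem~\ref{thm:main}. It also shows that the sharpened bound is attained, and that all distributions listed in~\cite{KP} occur for every even $n\ge2m$. In Section~\ref{sec:class}, we prove that every equivalence class of Boolean bent functions with output dimension $m$ contains all value distributions if and only if $m\le 3$ (Theorems~\ref{thm:small} and~\ref{thm:large}). This answers Problem~5 of~\cite{KP} in the negative. Section~\ref{sec:conclusion} lists the questions that remain.

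\section{Admissible functions and bounds on preimage sets}\label{sec:bounds}
We start with a standard argument, which was applied to bent functions in~\cite{KSW}.

\begin{lemma}\label{lem:roots}
Let $p$ be odd, let $H$ have exponent $p^e$, and let $N\colon H\to\Z$ be $p^n$-admissible. For every nontrivial character $\chi$, we have $\widehat N(\chi)=\pm\xi\tau_n$ with $\xi^{p^e}=1$.
\end{lemma}
\begin{proof}
The numbers $\widehat N(\chi)$ and $\tau_n$ are integers of the $p^e$-th cyclotomic field, and both satisfy $z\bar z=p^n$. This field has only one prime ideal above $p$, so they generate the same ideal. Their quotient is therefore an algebraic integer. All its conjugates have absolute value $1$, because the Galois group is abelian. By Kronecker's theorem it is a root of unity, and hence of the form $\pm\xi$.
\end{proof}

Fix a set $\B$ containing one nonzero vector from each one-dimensional subspace of $\F_p^m$, so that $|\B|=(p^m-1)/(p-1)$. Define $\kappa\colon\F_p\to\Z$ as follows. If $n$ is even, then $\kappa(0)=p-1$ and $\kappa(r)=-1$ for $r\ne0$. If $n$ and $p$ are odd, then $\kappa=\eta$. For $\epsilon\in\{\pm1\}^\B$ and $c\in\F_p^\B$, put
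\begin{equation}\label{eq:Nec}
N_{\epsilon,c}(\beta)=p^{n-m}+p^{\lceil n/2\rceil-m}\sum_{b\in\B}\epsilon_b\,\kappa\bigl(\ip b\beta-c_b\bigr).
\end{equation}
We write $N_{1,c}$ if all $\epsilon_b$ are equal to $1$.

\begin{proposition}\label{prop:solutions}
The function $N_{\epsilon,c}$ is the unique function $N\colon\F_p^m\to\Q$ with
\begin{equation}\label{eq:spectrum}
\widehat N(0)=p^n\qquad\text{and}\qquad\widehat N(b)=\epsilon_b\zeta^{c_b}\tau_n\quad\text{for all }b\in\B.
\end{equation}
The $p^n$-admissible functions on $\F_p^m$ are exactly the integer-valued functions $N_{\epsilon,c}$. For $p=2$, they exist only if $n$ is even, and they all have the form $N_{1,c}$.
\end{proposition}
\begin{proof}
Since $\sum_r\kappa(r)=0$, the Fourier transform of the summand indexed by $b$ in~\eqref{eq:Nec} is supported on the nonzero multiples of $b$. Hence $\widehat N_{\epsilon,c}(0)=p^n$ and, for $b\in\B$,
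\[\widehat N_{\epsilon,c}(b)=p^{\lceil n/2\rceil-1}\epsilon_b\zeta^{c_b}\sum_{r\in\F_p}\kappa(r)\zeta^r=\epsilon_b\zeta^{c_b}\tau_n .\]
For a rational-valued $N$ and $t\in\F_p^*$, the number $\widehat N(tb)$ is the image of $\widehat N(b)$ under the automorphism $\zeta\mapsto\zeta^t$. So~\eqref{eq:spectrum} determines $N$, and it implies $|\widehat N(b)|^2=p^n$ for all $b\ne0$.

Conversely, let $N$ be admissible. For odd $p$, Lemma~\ref{lem:roots} gives~\eqref{eq:spectrum}. For $p=2$, the integer $\widehat N(b)$ has square $2^n$, so $n$ is even and $\widehat N(b)=(-1)^{c_b}2^{n/2}$ for some $c_b$.
\end{proof}

\begin{remark}\label{rem:nyberg}
For even $n$, the sum in~\eqref{eq:Nec} with all $\epsilon_b=1$ is congruent to $-|\B|\equiv-1$ modulo $p$. Thus $N_{1,c}$ is integer-valued if and only if $m\le n/2$. This is Nyberg's bound~\cite{Ny91}. For odd $n$ and $p$, we have $\widehat N_{\epsilon,c}(tb)=\eta(t)\epsilon_b\zeta^{tc_b}\tau_n$, so the components of a bent function cannot all be regular.
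\end{remark}

We now sharpen~\eqref{eq:KP} when $|G|$ is an odd power of $p$. The use of Gauss sums for this purpose follows \cite[Theorem 4.9]{KP}, where both groups are elementary abelian.

\begin{theorem}\label{thm:odd}
Let $|G|=p^n$ with $p$ and $n$ odd, and let $F\colon G\to H$ be perfect nonlinear. Then every $\beta\in H$ satisfies
\begin{equation}\label{eq:odd}
\left|N_F(\beta)-\frac{|G|}{|H|}\right|\le\frac{\sqrt p}{p-1}\left(\sqrt{|G|}-\frac{\sqrt{|G|}}{|H|}\right).
\end{equation}
\end{theorem}
\begin{proof}
Since $|H|$ divides $|G|$, the exponent of $H$ is a power $p^e$. By Fourier inversion and Lemma~\ref{lem:roots},
\[|H|\,N_F(\beta)-|G|=\sum_{\chi\ne1}\widehat N_F(\chi)\overline{\chi(\beta)}=p^{(n-1)/2}\sum_{\chi\ne1}\pm\,\xi_\chi\gs\]
with $p^e$-th roots of unity $\xi_\chi$. The left-hand side is rational, so we may replace each term on the right by the average of its Galois conjugates. If $\xi_\chi$ has order greater than $p$, then its trace to $\Q(\zeta)$ is zero, and so is this average. If $\xi_\chi=\zeta^r$, then the average of the conjugates of $\xi_\chi\gs$ is
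\[\frac1{p-1}\sum_{t\in\F_p^*}\zeta^{rt}\eta(t)\gs=\frac{\eta(r)\gs^2}{p-1}.\]
Hence $\bigl||H|\,N_F(\beta)-|G|\bigr|\le(|H|-1)\,p^{(n+1)/2}/(p-1)$, which is~\eqref{eq:odd}.
\end{proof}

Coulter and Senger~\cite{CS14} showed that a planar function on $\F_q$ misses at least $\frac12(\sqrt{4q-3}-1)$ values, see also \cite[Proposition 6.1]{KP}. Their study of the case of equality~\cite{CS24} left $q=343$ undecided. Theorem~\ref{thm:odd} improves their bound for odd $n$, asymptotically by the factor $(p-1)/\sqrt p$, and decides this case.

\begin{corollary}\label{cor:planar}
Let $q=p^n$ with $p$ and $n$ odd. Every planar function $F$ on $\F_q$ satisfies
\[|\image(F)|\le q-\frac{(p-1)(q-1)}{\sqrt{pq}+p-2}.\]
For $q=343$ this gives $|\image(F)|\le305$, so the Coulter--Senger bound $325$ is not attained.
\end{corollary}
\begin{proof}
Put $X=N_F-1$ and $M=(\sqrt{pq}-1)/(p-1)$, which is an integer. By~\eqref{eq:odd}, we have $X<M+1/(p-1)$, and hence $-1\le X\le M$. Equations~\eqref{eq:CD} give $\sum_\beta X(\beta)=0$ and $\sum_\beta X(\beta)^2=q-1$. If $F$ misses $k$ values, then the positive values of $X$ add up to $k$. Therefore $q-1\le k+kM$.
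\end{proof}

\section{Bent functions with a prescribed value distribution}\label{sec:construction}
In view of Proposition~\ref{prop:solutions}, we need bent functions for which the numbers $W_{F_b}(0)$ with $b\in\B$ can be chosen independently of each other.

\subsection{The construction}
We use the vectorial Maiorana--McFarland construction~\cite{Ny91} in its generalized form. The idea of varying signs by gluing quadratic functions is due to \c{C}e\c{s}melio\u{g}lu, McGuire and Meidl~\cite{CMM}, see~\cite{CMPo} for vectorial functions. The passage to groups with a large central subgroup is modelled on Dillon's treatment of McFarland difference sets~\cite{Dillon85}. What we add is a linear term that makes each $W_{F_b}(0)$ depend on a different piece of the function. It exploits the familiar fact that $x^p$ is scattered~\cite{BL}: the quotient $x^p/x$ determines $x$ up to a factor in $\F_p^*$.

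For each $k\ge m$, fix an injective linear mapping $\iota_k\colon\F_p^m\to\F_{p^k}$. Define the surjective linear mapping $\Lambda_k\colon\F_{p^k}\to\F_p^m$ by
\[\ip b{\Lambda_k(x)}=\Tr(\iota_k(b)x)\qquad\text{for all }b\in\F_p^m.\]

\begin{proposition}\label{prop:construction}
Let $k\ge m$ and $K=\F_{p^k}$. Let $E$ be a group of order $p^{2k}$ whose centre contains $(K,+)$, and let $(t_y)_{y\in K}$ be coset representatives of $K$ in $E$. Let $Z$ be a finite group, and let $P_y\colon Z\to\F_p^m$ be perfect nonlinear for each $y\in K$. We allow $Z=\{0\}$, in which case the $P_y$ are arbitrary constants. Then
\[F\colon E\times Z\to\F_p^m,\qquad F(x+t_y,z)=\Lambda_k\bigl(xy-x^{1/p}\bigr)+P_y(z)\qquad(x,y\in K)\]
is perfect nonlinear. The elements $y_b=\iota_k(b)^{p-1}$ with $b\in\B$ are pairwise distinct, and
\begin{equation}\label{eq:select}
\widehat N_F(b)=p^k\sum_{z\in Z}\zeta^{\ip b{P_{y_b}(z)}}.
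\end{equation}
\end{proposition}
\begin{proof}
Let $(a,w)\in E\times Z$ be nonzero. Write $t_y+a=x'+t_{y'}$, where $x'$ and $y'$ depend only on $y$ and $a$. Then
\[D_{(a,w)}F(x+t_y,z)=\Lambda_k\bigl(x(y'-y)+x'y'-(x')^{1/p}\bigr)+P_{y'}(z+w)-P_y(z).\]
If $a\notin K$, then $y'\ne y$, and this is balanced in $x$ for all fixed $y,z$. If $a\in K$, then $y'=y$ and $x'=a$. For $w\ne0$, the derivative is then balanced in $z$ for all fixed $x,y$. For $w=0$, we have $a\ne0$, and the derivative $\Lambda_k(ay-a^{1/p})$ is balanced in $y$. So $F$ is perfect nonlinear.

If $y_b=y_{b'}$, then $\iota_k(b)/\iota_k(b')\in\F_p^*$, and hence $b=b'$. Finally,
\[\ip b{\Lambda_k(xy-x^{1/p})}=\Tr\bigl((\iota_k(b)y-\iota_k(b)^p)x\bigr).\]
The corresponding character sum over $x$ equals $p^k$ if $y=y_b$, and $0$ otherwise. This proves~\eqref{eq:select}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
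Let $p$ be a prime.
\begin{enumerate}
\item Let $n$ be even and $m\le n/2$. The preimage functions of the bent functions $\F_p^n\to\F_p^m$ with regular components are exactly the $p^{|\B|}$ functions $N_{1,c}$. Each of them also occurs for a perfect nonlinear function on every group of order $p^n$ with a central elementary abelian subgroup of order $p^{n/2}$.
\item Let $p$ be odd and $n\ge3m$. The preimage functions of the bent functions $\F_p^n\to\F_p^m$ are exactly the $(2p)^{|\B|}$ functions $N_{\epsilon,c}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:solutions}, the listed functions are pairwise distinct and no others can occur. It remains to realize them.

\emph{1.} Apply Proposition~\ref{prop:construction} with $k=n/2$ and $Z=\{0\}$. As the $y_b$ are distinct, we can choose the constants $P_y$ so that $\ip b{P_{y_b}}=c_b$ for all $b\in\B$. Then $\widehat N_F(b)=\zeta^{c_b}\tau_n$ by~\eqref{eq:select}, and so $N_F=N_{1,c}$. For $E=K\times K$ and $t_y=(0,y)$, summing over $x$ in any Walsh coefficient of $F_b$ leaves a single value of $y$. The coefficient is thus $p^k$ times a power of $\zeta$, and all components are regular.

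\emph{2.} Put $d=n-2m\ge m$. Apply Proposition~\ref{prop:construction} with $k=m$, $E=K\times K$, $Z=\F_{p^d}$ and
\[P_y(z)=\Lambda_d(\gamma_yz^2)+\rho_y,\qquad\gamma_y\in\F_{p^d}^*,\quad\rho_y\in\F_p^m.\]
Each $P_y$ is perfect nonlinear, since its derivative in a direction $w\ne0$ is $\Lambda_d(2\gamma_ywz)$ plus a constant. By~\eqref{eq:select} and~\eqref{eq:gauss},
\[\widehat N_F(b)=\pm\,\eta\bigl(\iota_d(b)\gamma_{y_b}\bigr)\,\zeta^{\ip b{\rho_{y_b}}}\,p^m\tau_d,\]
and $p^m\tau_d=\tau_n$. For each $b\in\B$, choose $\gamma_{y_b}$ to be a square or a nonsquare so that the total sign is $\epsilon_b$, and choose $\rho_{y_b}$ with $\ip b{\rho_{y_b}}=c_b$. Then $N_F=N_{\epsilon,c}$.
\end{proof}

By Remark~\ref{rem:nyberg}, the first part covers all bent functions with regular components.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Preimage functions of bent functions are admissible by~\eqref{eq:CD}. Conversely, let $N$ be admissible. For odd $p$, apply Proposition~\ref{prop:solutions} and the second part of Theorem~\ref{thm:classification}. For $p=2$, Proposition~\ref{prop:solutions} and Remark~\ref{rem:nyberg} show that $n$ is even, $m\le n/2$ and $N=N_{1,c}$, so the first part applies. In this case $\B=\F_2^m\setminus\{0\}$ and $\kappa(r)=(-1)^r$. Setting $g(0)=0$ and $g(b)=c_b$ turns~\eqref{eq:Nec} into~\eqref{eq:boolean}.
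\end{proof}

\begin{example}\label{ex:small}
The distributions in \cite[Section 5]{KP} are written as $2^{n-m}+2^{n/2-m}(2T_i-1)$, so the $T_i$ are the values of $W_g/2$. For $m=3$, the two distributions with even $T_i$ come from $g=0$ and $g=x_1x_2$. For $m=4$, the seven distributions with even $T_i$ come, in the order of \cite[Theorem 5.7]{KP}, from
\begin{gather*}
1+(x_1+1)(x_2+1)(x_3+1),\qquad(x_1+1)(x_2x_3+x_4),\qquad x_1x_2,\\
x_1x_2+x_3x_4,\qquad x_1(x_2x_3+x_4),\qquad x_1x_2x_3,\qquad0.
\end{gather*}
Complementing $g$ at all nonzero arguments replaces each $T_i$ by $1-T_i$ and yields the remaining ones. Hence all $4$, respectively $14$, distributions occur for every even $n\ge2m$, as conjectured in~\cite{KP}.
\end{example}

We can also read off the exact set of possible preimage set sizes.

\begin{corollary}\label{cor:sizes}
The sizes of the preimage sets of bent functions $\F_p^n\to\F_p^m$ are exactly the following numbers.
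\begin{enumerate}
\item For $p=2$, even $n$ and $m\le n/2$: the numbers $2^{n-m}+2^{n/2-m}j$ with $j$ odd and $|j|\le2^m-1$.
\item For odd $p$ and odd $n\ge3m$: the numbers $p^{n-m}+p^{(n+1)/2-m}j$ with $j\in\Z$ and $|j|\le\frac{p^m-1}{p-1}$.
\end{enumerate}
In the second case, both the upper and the lower bound in~\eqref{eq:odd} are attained.
\end{corollary}
\begin{proof}
For fixed $\beta$, the $|\B|$ summands in~\eqref{eq:Nec} range independently over $\{\pm1\}$ in the first case, and over $\{0,\pm1\}$ in the second.
\end{proof}

\begin{remark}
As printed in the arXiv version, \cite[Theorem 4.9]{KP} allows only multiples of $p-1$ for $j$ in the second case. Corollary~\ref{cor:sizes} shows that this restriction has to be removed.
\end{remark}

\section{Value distributions within an equivalence class}\label{sec:class}
In this section $p=2$. The computations in~\cite{KP} produced all distributions by adding linear mappings to given bent functions. This suggests a stronger form of the conjectures made there, namely that one may start from \emph{any} bent function. We determine the output dimensions for which this is true.

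\subsection{Output dimension at most three}

\begin{theorem}\label{thm:small}
Let $F\colon\F_2^n\to\F_2^m$ be bent with $m\le3$. For every $2^n$-admissible function $N$ on $\F_2^m$, there is an affine mapping $A$ with $N_{F+A}=N$.
\end{theorem}

We show that a random $A$ succeeds with positive probability. Put $s=2^{-n/2}$ and $w_b=sW_{F_b}$, so that $w_b$ takes the values $\pm1$. For $T\subseteq\B=\F_2^m\setminus\{0\}$, let
\[\mu_T=\E_L\prod_{b\in T}w_b(Lb),\]
where $\E$ denotes a uniform average, here over all linear mappings $L\colon\F_2^m\to\F_2^n$. The main step is the following estimate.

\begin{lemma}\label{lem:seven}
Let $m=3$, so that $n\ge6$. Then $|\mu_\B|\le\sqrt3/4$. If $n=6$, then $|\mu_\B|\le3/16$.
\end{lemma}
\begin{proof}
Write $\F_2^3=\{0,e\}\oplus C$ with $C=\{0,c_1,c_2,c_3\}$. We fix $u=Le$ and bound the average over the remaining values of $L$. Put $\phi_i(v)=w_{c_i}(v)w_{c_i+e}(v+u)$. Up to the sign $w_e(u)$, this average is
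\begin{equation}\label{eq:triple}
\E_{v,v'}\,\phi_1(v)\phi_2(v')\phi_3(v+v')=\sum_{h\in\F_2^n}\prod_{i=1}^3\E_v\,\phi_i(v)(-1)^{\ip vh}.
\end{equation}
Let $\psi(x)=(-1)^{F_e(x)+\ip ux}$ and, for $c\in C$,
\[R_c(h)=\E_x\,(-1)^{\ip c{D_hF(x)}}\psi(x).\]
Expanding the two Walsh transforms in $\phi_i$ gives
\[\E_v\,\phi_i(v)(-1)^{\ip vh}=\E_x\,(-1)^{F_{c_i}(x+h)+F_{c_i+e}(x)+\ip ux}=R_{c_i}(h).\]
So $\sum_hR_{c_i}(h)^2=1$ by Parseval's identity. Let $r=\max_h\min_i|R_{c_i}(h)|$. Since $|xyz|\le\frac12|x|(y^2+z^2)$ for real $x,y,z$, the absolute value of~\eqref{eq:triple} is at most $\frac r2\sum_h\sum_iR_{c_i}(h)^2=\frac32r$. It therefore suffices to show that $r\le1/\sqrt{12}$, and that $r\le1/8$ if $n=6$.

As $F_e$ is bent, $R_0(h)=\pm s$ for all $h$. For $h=0$, all $R_c(h)$ equal $R_0(h)$, and $s\le1/8$. Now let $h\ne0$. For $\gamma\in\F_2^3$, let $S_\gamma$ be the sum of $\psi$ over the set $\{x:D_hF(x)=\gamma\}$. This set has $2^{n-3}$ elements and is invariant under $x\mapsto x+h$. On it, we have
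\[\psi(x+h)=(-1)^{\ip e\gamma+\ip uh}\psi(x).\]
Hence $S_\gamma=0$ unless $\ip e\gamma=\ip uh$. The four vectors $\gamma$ with this property induce the four linear forms on $C$. Summing over them, we get $R_c(h)=2^{-n}\sum_\gamma(-1)^{\ip c\gamma}S_\gamma$ and
\begin{equation}\label{eq:bessel}
\sum_{c\in C}R_c(h)^2=4\cdot2^{-2n}\sum_\gamma S_\gamma^2\le\frac14 .
\end{equation}
This proves $r\le1/\sqrt{12}$.

Let $n=6$. Each of the four sums $S_\gamma$ is twice a sum of four signs, so $S_\gamma=4t_\gamma$ with $t_\gamma\in\Z$. Put
\[a_c=8R_c(h)=\tfrac12\sum_\gamma(-1)^{\ip c\gamma}t_\gamma.\]
Then $a_0=\pm1$ and $a_c-a_0\in\Z$, so all $a_c$ are integers. Their sum is twice one of the $t_\gamma$, so some $a_{c_i}$ is odd. If all three $|a_{c_i}|$ were at least $2$, we would get $\sum_ca_c^2\ge1+4+4+9>16$, contrary to~\eqref{eq:bessel}. Hence $r\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
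Write $\widehat N(b)=\epsilon_b2^{n/2}$ for $b\in\B$, and put $\epsilon_T=\prod_{b\in T}\epsilon_b$. Choose $A$ uniformly at random and write $\ip b{A(x)}=\ip{Lb}x+\ip b\alpha$. Then $\widehat N_{F+A}(b)=2^{n/2}(-1)^{\ip b\alpha}w_b(Lb)$. The probability that $N_{F+A}=N$ is therefore
\[\E_{L,\alpha}\prod_{b\in\B}\frac{1+\epsilon_b(-1)^{\ip b\alpha}w_b(Lb)}2=2^{-|\B|}\,\Sigma,\qquad\Sigma=\sum_T\epsilon_T\mu_T,\]
where $T$ runs over the subsets of $\B$ whose elements add up to zero.

Suppose that this is the only linear relation among the elements of a nonempty set $T$. Then $(Lb)_{b\in T}$ is uniformly distributed on the tuples with sum zero, and expanding the Walsh transforms gives
\[\mu_T=s^{|T|}\sum_x\prod_{b\in T}(-1)^{F_b(x)}=s^{|T|-2}.\]
Thus $\Sigma=1$ for $m=1$, and $\Sigma=1\pm s>0$ for $m=2$.

For $m=3$, the sets $T$ are the empty set, the seven lines $\ell$ of the Fano plane $\B$, their complements, and $\B$ itself. Consequently,
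\[\Sigma=1+(s+\epsilon_\B s^2)\sum_\ell\epsilon_\ell+\epsilon_\B\mu_\B .\]
Every point lies on three lines, so $\prod_\ell\epsilon_\ell=\epsilon_\B$. In particular, $\sum_\ell\epsilon_\ell\ge-5$ if $\epsilon_\B=1$. It follows that
\[\Sigma\ge\min\{1-7(s-s^2),\,1-5(s+s^2)\}-|\mu_\B|.\]
By Lemma~\ref{lem:seven}, this is at least $\frac{15}{64}-\frac3{16}>0$ for $n=6$, and at least $\frac9{16}-\frac{\sqrt3}4>0$ for $n\ge8$.
\end{proof}

\subsection{Output dimension at least four}

\begin{theorem}\label{thm:large}
For every $m\ge4$, there is a quadratic bent function $\F_2^{2m}\to\F_2^m$ that is not equivalent to any almost balanced function of type $(-)$.
\end{theorem}

The examples are given in Propositions~\ref{prop:four} and~\ref{prop:five}. Both use the following lemma. Its last condition is the one that describes translation hyperovals of shears type in semifield planes. We refer to Allen and Sheekey~\cite{AS}, who showed with the help of a computer that a semifield plane of order $64$ has no translation hyperovals.

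\begin{lemma}\label{lem:minus}
Let $*$ be a biadditive multiplication without zero divisors on $\F_2^m$, and let $\rho\colon\F_2^m\to\F_2^m$ have algebraic degree at most $2$, with $\rho(0)=0$. Then $F(x,y)=x*y+\rho(y)$ is bent. If $F$ is equivalent to a function of type $(-)$, then there are linear mappings $A,B$ such that
\begin{equation}\label{eq:anisotropic}
x*y+A(x)=\rho(y)+B(y)
\end{equation}
has only the solution $x=y=0$. In this case, the mapping $Y$ defined for $x\ne0$ by $x*Y(x)=A(x)$ is a permutation of $\F_2^m\setminus\{0\}$.
\end{lemma}
\begin{proof}
The derivative in a nonzero direction $(a,a')$ is balanced in $x$ if $a'\ne0$, and equals $a*y$ otherwise. So $F$ is bent. For $n=2m$, a function of type $(-)$ has a preimage set of size $1$. If $F$ is equivalent to such a function, then the sum of $F$ and some affine mapping has such a preimage set as well. Translating the arguments changes $F$ only by an affine mapping, so we may assume that this set is $\{(0,0)\}$ and that the value is $0$. This gives~\eqref{eq:anisotropic}.

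For $y\ne0$, the linear mapping $x\mapsto x*y+A(x)$ is then not surjective, so it has a nonzero kernel. Hence every nonzero $y$ is a value of $Y$, and the last claim follows by counting.
\end{proof}

For $m=4$, we use one of the classical proper semifields of order $16$, see~\cite{Knuth}. Write $\F_4=\{0,1,\omega,\omega^2\}$ and $\bar a=a^2$.

\begin{proposition}\label{prop:four}
The function $F\colon\F_4^2\times\F_4^2\to\F_4^2$ given by
\[F\bigl((a,b),(c,d)\bigr)=(a,b)*(c,d)=(ac+\omega\bar bd,\;bc+\bar ad)\]
is bent and is not equivalent to a function of type $(-)$.
\end{proposition}
\begin{proof}
The product is $\F_4$-linear in $(c,d)$, with determinant $\Delta=a^3+\omega b^3$. This is nonzero for $(a,b)\ne(0,0)$, so Lemma~\ref{lem:minus} applies. Assume that $Y$ is a permutation for some linear mapping $A=(A_1,A_2)$. We can write
\[A_1=Ca+U\bar a+\omega V'b+\omega D'\bar b,\qquad A_2=Va+D\bar a+C'b+U'\bar b\]
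with eight coefficients in $\F_4$. The coordinates of $(c,d)=Y(a,b)$ are $c=(\bar aA_1+\omega\bar bA_2)/\Delta$ and $d=(bA_1+aA_2)/\Delta$. For $a,b\in\F_4^*$, this gives
\begin{equation}\label{eq:axes}
Y(a,0)=(C+Ua,\;D+V\bar a),\qquad Y(0,b)=(C'+U'b,\;D'+V'\bar b),
\end{equation}
while $Y(a,b)$ has the coordinates
\begin{align*}
c&=\omega C+\omega^2C'+\omega Ua+\omega^2U'b+\omega^2Va\bar b+\omega^2V'\bar ab+\omega^2(D+D')\bar a\bar b,\\
d&=\omega D+\omega^2D'+\omega V\bar a+\omega^2V'\bar b+\omega U\bar ab+\omega U'a\bar b+\omega(C+C')ab.
\end{align*}
As $Y$ is a permutation, each of $c$, $d$, $c\bar c$, $d\bar d$, $cd$ and $c\bar d$ sums to zero over the $15$ nonzero arguments. A sum over $\F_4^*$ or $(\F_4^*)^2$ is the constant term after reduction by $a^3=b^3=1$. The sums of $c$ and $d$ give $C'=\omega C$ and $D'=\omega D$. After this substitution, the other four sums give
\begin{gather}
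C^3+D^3=V^3+V'^3,\qquad C^3+D^3=U^3+U'^3,\label{eq:E1}\\
CD=\omega UV+U'V',\qquad C\bar D=\omega\bigl(V\overline{U'}+V'\bar U\bigr).\label{eq:E2}
\end{gather}
Since $Y$ is injective, \eqref{eq:axes} shows that $(U,V)\ne(0,0)$ and $(U',V')\ne(0,0)$.

Suppose that exactly one of $C,D$ is zero. By~\eqref{eq:E1}, the nonzero coefficients among $U,V,U',V'$ are then either $U$ and $V'$, or $U'$ and $V$. This contradicts the second equation in~\eqref{eq:E2}. Hence $C^3=D^3$, $U^3=U'^3$ and $V^3=V'^3$.

If $UV=0$, then $U'V'=0$, and so $C=D=0$ by~\eqref{eq:E2}. The two formulas in~\eqref{eq:axes} then produce the same three values, which is impossible. Thus $U,V,U',V'$ are all nonzero. With $\theta=U'V'/(UV)$, Equations~\eqref{eq:E2} become
\[CD=UV(\omega+\theta),\qquad C\bar D=\omega V\overline{U'}(1+\theta).\]
The left-hand sides are either both zero or both nonzero, so $\theta=\omega^2$ and $CD=UV$. But then $C\ne0$ and $Y(C/U,0)=(0,0)$, a contradiction.
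\end{proof}

For $m\ge5$, we use a theorem of Payne~\cite{Payne}: if $A$ is an additive mapping of $\F_{2^m}$ and $x\mapsto A(x)/x$ permutes $\F_{2^m}^*$, then $A(x)=\alpha x^{2^i}$ with $\alpha\ne0$ and $\gcd(i,m)=1$.

\begin{proposition}\label{prop:five}
For $m\ge5$, the function $F(x,y)=xy+y^{12}$ on $\F_{2^m}\times\F_{2^m}$ is bent and is not equivalent to a function of type $(-)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:minus} applies, because $y^{12}=y^4y^8$ is quadratic. Assume that $A$ and $B$ are as in that lemma. By Payne's theorem, $A(x)=\alpha x^{2^i}$ with $1\le i<m$ and $\gcd(i,m)=1$. For $t\ne0$, substitute $y=\alpha t^{2^i-1}$ and $x=tz$ in~\eqref{eq:anisotropic}. The left-hand side becomes $\alpha t^{2^i}(z+z^{2^i})$, and $z+z^{2^i}$ runs through all elements of trace zero. Since there is no solution, $(y^{12}+B(y))/(\alpha t^{2^i})$ has trace one. That is, there are constants $\lambda_j$ with
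\begin{equation}\label{eq:trace}
\Tr\Bigl(\alpha^{11}t^{11\cdot2^i-12}+\sum_{j=0}^{m-1}\lambda_jt^{2^{i+j}-2^i-2^j}\Bigr)=1\qquad\text{for all }t\in\F_{2^m}^*.
\end{equation}
The functions $t\mapsto t^e$, with $e$ taken modulo $2^m-1$, are linearly independent. So one of the exponents in~\eqref{eq:trace} is divisible by $2^m-1$. Multiplication by $2$ modulo $2^m-1$ shifts the $m$ binary digits cyclically. As $11$ and $12$ have different binary weights, $11\cdot2^i\not\equiv12$. Hence $2^{i+j}\equiv2^i+2^j$ for some $j$, which forces $i=j=1$.

The exponents in~\eqref{eq:trace} are now $10$ and $2^j-2$ for $0\le j<m$. Modulo $2^m-1$, each $2^j-2$ is zero or consists of a single block of ones. The two ones of $10=(1010)_2$ are not cyclically adjacent, and its $m$ cyclic shifts are distinct because $m\ge5$. After expanding the trace, the coefficient of $t^{10}$ on the left of~\eqref{eq:trace} is therefore $\alpha^{11}\ne0$. This is a contradiction.
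\end{proof}

Together, Propositions~\ref{prop:four} and~\ref{prop:five} prove Theorem~\ref{thm:large}.

\section{Conclusion and open problems}\label{sec:conclusion}
The counting equations~\eqref{eq:CD} are the only restriction on the value distribution of a Boolean bent function, and the same holds in odd characteristic for $n\ge3m$. We were not able to answer the following questions.
\begin{enumerate}
\item For odd $p$, can the hypothesis $n\ge3m$ in Theorem~\ref{thm:main} be weakened to $n\ge2m$? Proposition~\ref{prop:construction} cannot achieve this. It requires $k\ge m$, and varying the signs requires a nontrivial group $Z$, whose order is then at least $p^m$.
\item For which odd $n<3m$ is the bound~\eqref{eq:odd} attained?
\item Proposition~\ref{prop:four} concerns $n=8$. Does Theorem~\ref{thm:small} hold for $m=4$ if $n$ is sufficiently large?
\item Let $H$ be an abelian $p$-group that is not elementary abelian, and let $n$ be large. Is every $p^n$-admissible function on $H$ the preimage function of a perfect nonlinear function $\F_p^n\to H$?
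\end{enumerate}

\end{document}
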